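\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{ex}{Example}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newtheorem*{ex*}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\operatorname{\mathbb{E}}}
\newcommand{\PR}{\operatorname{\mathbb{P}}}
\newcommand{\TA}{\mathtt{a}}
\newcommand{\TB}{\mathtt{b}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SPAN}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\type}{type}

\title[Spectral Reconstruction]{Spectral Reconstruction of Random Words, Permutations and Graphs}
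\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-deck of a word records how often each word of length $k$ occurs in it as a subsequence. Permutations and graphs have analogous decks. We find the order of magnitude of the smallest $k$ for which the deck determines a random object of size $n$. It is $\log n$ for words, $\log n/\log\log n$ for permutations, and $\sqrt{\log n}$ for graphs. The best earlier bounds known to us were $O(\sqrt n)$ for words and $O(\log n)$ for graphs.

Our method adapts the spectral analysis of word statistics by Even-Zohar, Lakrec and Tessler. By merging patterns, we read from the deck the second moments of the statistics seen at a random position of the object. When these moments have full rank, one diagonalization recovers the object in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Decks}

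A large combinatorial object is often summarized by counting its small substructures, and it is natural to ask when such a summary loses nothing. For a word $x\in\Sigma^n$, let $\#u(x)$ be the number of occurrences of $u$ in $x$ as a subsequence, not necessarily consecutive. The \emph{$k$-deck} of $x$ is the list of these counts for all $u\in\Sigma^k$. We say that $x$ is \emph{determined} by its $k$-deck if no other word of length $n$ has the same one. For example, $\mathtt{abba}$ and $\mathtt{baab}$ have the same $2$-deck. The $k$-deck of a permutation counts its patterns of length $k$. The $k$-deck of a graph counts its induced subgraphs on $k$ vertices, and here determination is up to isomorphism.

\smallskip
\emph{Words} were considered by Kalashnik~\cite{Kal73}, who asked how large $k$ must be. Manvel, Meyerowitz, Schwenk, Smith and Stockmeyer~\cite{MMSSS91} showed that about $n/2$ suffices. Scott~\cite{Sco97} reduced this to $O(\sqrt{n\log n})$, and Krasikov and Roditty~\cite{KR97} to $O(\sqrt n)$. In the other direction, Dud\'ik and Schulman~\cite{DS03} constructed words that require $k\ge\exp(c\sqrt{\log n})$. For a typical word, counting shows that $k$ must be at least of order $\log n$. We know of no earlier upper bound for typical words that improves on the worst-case $O(\sqrt n)$.

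\smallskip
\emph{Permutations} were studied by Smith~\cite{Smi06} and Raykova~\cite{Ray06}. They showed that the $(n-j)$-deck suffices when $n$ is large in terms of $j$.

\smallskip
\emph{Graphs} are the subject of the reconstruction conjecture, and of Kelly's version of it for smaller subgraphs~\cite{Kel57}. N\'ydl~\cite{Nyd92} showed that, for every $c<1$, there are arbitrarily large graphs that are not determined by their subgraphs on $cn$ vertices. M\"uller~\cite{Mul76} proved that $(\frac12+\varepsilon)n$ vertices suffice for almost all graphs, see also~\cite{SW19}. Farhadian~\cite{Far20} reduced this to $3\log_2n$, using subgraphs that occur only once in the graph.

\smallskip
This paper settles the typical case of the three problems up to a constant factor. The following table gives the leading terms of our bounds for a uniformly random object of size $n$.
$$
\begin{array}{l|c|c}
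 & \text{not determined below} & \text{determined above}\\ \hline
\rule{0pt}{13pt}\text{words over $q$ letters} & \log_q n & 4\log_q n\\[3pt]
\text{permutations} & \log n/\log\log n & 4\log n/\log\log n\\[3pt]
\text{graphs} & 2\sqrt{\log_2 n} & 2\sqrt2\,\sqrt{\log_2 n}
\end{array}
$$
The first column is elementary counting, and our contribution is the second. The optimal constants remain open, and we do not improve the worst-case bounds.

\subsection{Spaces of Rooted Counts}
\label{approach}

We first outline the method. Even-Zohar, Lakrec and Tessler~\cite{ELT20} analyze the subword counts of a random text in three steps. They expand a product of two counts over the ways to \emph{merge} the two subwords, they \emph{grade} the statistics by rank, and they \emph{diagonalize} the matrix of second moments. We use the same three steps, with a different source of randomness in the second moments: the object is fixed, and we average over a position in it.

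Attach to each position $t$ of an object $x$ the vector $v_t$ that counts the patterns formed by $t$ and at most $a$ other positions. The individual vectors are not visible in the deck. However, merging two patterns that share the position $t$ gives a pattern of size at most $2a+1$. Hence the second moment matrix
$$ \sum_t v_t\,v_t^{T} $$
is a linear function of the $(2a+1)$-deck. With a slightly larger deck we also know $\sum_t\lambda_t\,v_tv_t^{T}$, where $\lambda_t$ is a simple statistic that takes distinct values at distinct positions. If the $n$ vectors $v_t$ are linearly independent, then diagonalizing one matrix with respect to the other separates the positions, and $x$ can be read off.

The problem is thereby reduced to linear independence. We show that it holds as soon as the number of patterns is a small power of $n$. There are $q^a$ words, $a!$ permutations and $2^{\Theta(a^2)}$ graphs of size $a$, which accounts for the three orders of magnitude. The grading enters at this point. For words and permutations, a linear relation is detected in the lowest rank at which it does not vanish. For graphs, we use statistics of the highest rank, which are orthogonal to each other.

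Several ingredients are classical. The product rule for subword counts goes back to Chen, Fox and Lyndon~\cite{CFL58}. Gluing rooted graphs is the basis of connection matrices~\cite{FLS07} and flag algebras~\cite{Raz07}, and Lov\'asz and S\'os~\cite{LS08} used it to determine weighted graphs from finitely many densities. Recovering points from two moment matrices is Prony's method, known for tensors as Jennrich's algorithm~\cite{Har70,LRA93}. Signed subgraph counts come from Janson's orthogonal decomposition~\cite{Jan94}. Large families of dissimilar patterns were used as vertex signatures for graph matching by Barak, Chou, Lei, Schramm and Sheng~\cite{BCLSS19}. A related independence theorem is due to O'Rourke and Touri~\cite{OT16}, whose patterns are the walks of length less than $n$.

\subsection{Main Results}
\label{results}

We treat words, permutations and graphs together as \emph{structures}. Definition~\ref{rootmatrix} assigns to a structure $x$ of size $n$ the \emph{root matrix} $V_a(x)$, whose rows are the vectors $v_t$ above. We call $x$ \emph{$a$-generic} if these rows are linearly independent, and \emph{$a$-separated} if they are distinct. Our first theorem involves no randomness.

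\begin{thm}[Spectral reconstruction]
\label{main1}
$ $\\[0.25em]
Let $a,b\ge1$ and $2a+b+1\le k\le n$. A structure of size $n$ that is $a$-generic and $b$-separated is determined by its $k$-deck.

Moreover, it can be computed from the deck in time polynomial in $n$ and $T_k$, where $T_k$ is $q^k$ for words over $q$ letters, $k!$ for permutations, and $2^{\binom k2}$ for graphs.
\end{thm}

\begin{rmk*}
The hypotheses concern $x$ alone. The conclusion rules out every other structure with the same deck, whether it is generic or not.
\end{rmk*}

Next we verify the hypotheses in random models. We write \emph{whp} for a probability that tends to one as $n\to\infty$, and we always assume $1\le k\le n$. For words we only need that every block of letters is hard to predict from the letters before it.

\begin{thm}[Words]
\label{main2}
$ $\\[0.25em]
Let $|\Sigma|=q\ge2$ and $a\ge1$. Let $x\in\Sigma^n$ be a random word such that
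$$ \PR\left(x_{t+1}\cdots x_{t+a}=w \mid x_1\cdots x_t\right)\;\le\;\delta
\qquad\text{for all } w\in\Sigma^a,\;\; 0\le t\le n-a. $$
If $k\ge2a+2$, then $x$ is determined by its $k$-deck with probability at least $1-n^2\delta/2$.

For fixed $q$, a uniformly random word is whp determined if $k-4\log_qn\to\infty$, and whp not determined if $k\le\log_qn-3\log_q\log n$.
\end{thm}

\begin{rmk*}
Thus a typical word needs a much smaller deck than the words of~\cite{DS03}, for which no power of $\log n$ is enough.
\end{rmk*}

\begin{thm}[Permutations]
\label{main3}
$ $\\[0.25em]
Let $a\ge1$ and $k\ge2a+2$. A uniformly random permutation in $S_n$ is determined by its $k$-deck with probability at least $1-n^2/(2\,a!)$.

For every $\varepsilon>0$, it is whp determined if $k\ge(4+\varepsilon)\log n/\log\log n$, and whp not determined if $k\le(1-\varepsilon)\log n/\log\log n$.
\end{thm}

A graph has no order in which to expose its vertices, and it requires a different argument. Here the two bounds differ by a factor of $\sqrt2$.

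\begin{thm}[Graphs]
\label{main4}
$ $\\[0.25em]
For every $\varepsilon>0$, the random graph $\mathcal G(n,\frac12)$ is whp determined by its $k$-deck if
$$ k\;\ge\;\left(2\sqrt2+\varepsilon\right)\sqrt{\log_2n}\,. $$
It is whp not determined if $k\le2\sqrt{\log_2n}$.
\end{thm}

\begin{rmk*}
In all three models, $T_k$ is polynomial in $n$ when $k$ has the order of the threshold. The reconstruction then takes polynomial time.
\end{rmk*}

\subsection{Examples}
\label{examples}

We give a few special cases and consequences, beginning with the limits of the method.

\smallskip
\begin{ex}
Warm Up: Power Sums
\end{ex}
\noindent
The position $t$ in a word is itself a rooted count, namely one more than the number of earlier positions. Its powers show that the $k$-deck determines the sums $\sum_{t:\,x_t=\TA}t^j$ for $j<k$. The bounds of~\cite{Sco97,KR97} rest on these $k$ sums. In the constant word $\TA\TA\cdots\TA$ every rooted count is a polynomial in $t$, so this word is $a$-generic only for $a\ge n-1$. In a random word, the space of rooted counts grows exponentially with $a$.

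\smallskip
\begin{ex}
Biased Letters and Fixed Composition
\end{ex}
\noindent
Suppose that the letters are independent with a common law $\mathbf p$, whose largest entry is $p<1$. Theorem~\ref{main2} applies with $\delta=p^a$, so $k=O(\log n)$ suffices. The same holds for a uniformly random word with $n_c$ copies of each letter $c$, provided that $\max_c n_c/n$ is bounded away from one. Indeed, this model arises from the first, with $p_c=n_c/n$, by conditioning on an event of probability at least $(n+1)^{-q}$. These are the two random models of~\cite{ELT20}.

\smallskip
\begin{ex}
Perturbed Words
\end{ex}
\noindent
Start with an arbitrary word, and independently replace each letter by a uniformly random one with probability $\sigma$. Then $\delta\le(1-\sigma/2)^a$. Taking $a=\lceil5\sigma^{-1}\log n\rceil$, the result is whp determined by its deck of order $O(\sigma^{-1}\log n)$. Hence the hard instances of the worst-case problem do not survive a small constant rate of noise.

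\smallskip
\begin{ex}
The Number of Decks
\end{ex}
\noindent
The number of distinct $k$-decks of words of length $n$ has been studied for fixed $k$, see~\cite{CKK23}. By Theorem~\ref{main2}, it is $(1-o(1))\,q^n$ once $k-4\log_qn\to\infty$.

\smallskip
\begin{ex}
Homomorphism Counts
\end{ex}
\noindent
Lov\'asz~\cite{Lov67} proved that a graph $G$ is determined by the numbers of homomorphisms $F\to G$, over all graphs $F$. Those $F$ with at most $k$ vertices determine the $k$-deck, by inclusion and exclusion. Therefore, test graphs on $O(\sqrt{\log n})$ vertices identify almost every graph.

\section{Constructions}
\label{defs}

We now define the objects that appear in \S\ref{results}, and the particular statistics that are used in each of the three models.

\subsection{Structures and Statistics}

\begin{definition}
A \emph{structure} $x$ of size $|x|=n$ is one of the following, described by a list of zero-one matrices $A_i(x)$ with rows and columns indexed by $[n]=\{1,\dots,n\}$.
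\begin{enumerate}
\item A word, described by the order relation of its positions and, for each letter, the diagonal matrix that marks its occurrences.
\item A permutation, described by the order relation of the positions and the order relation of their values.
\item A graph, described by its adjacency matrix.
\end{enumerate}
An isomorphism is a relabeling that preserves all the matrices. We write $x[S]$ for the structure induced on $S\subseteq[n]$, and $\#z(x)$ for the number of sets $S$ with $x[S]\cong z$. The \emph{$k$-deck} of $x$ is the list of $\#z(x)$ for $|z|=k$.
\end{definition}

Two words, or two permutations, are isomorphic only if they are equal. The \emph{type} of a tuple $(s_1,\dots,s_k)\in[n]^k$ records which of its entries coincide, and all the values $A_i(x)_{s_js_l}$.

\begin{definition}
A \emph{statistic of degree $k$} and a \emph{rooted statistic of degree $a$} are, respectively, functions of the forms
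$$ F(x)=\sum_{s_1,\dots,s_k}\phi\left(\type(s_1,\dots,s_k)\right),
\qquad
f(x,t)=\sum_{s_1,\dots,s_a}\phi\left(\type(t,s_1,\dots,s_a)\right), $$
where $\phi$ is any real function of types. The element $t$ is the \emph{root}.
\end{definition}

The degree can always be raised, by requiring the additional entries to equal the first entry of the tuple.

\begin{ex*}
The constant $1$ is a rooted statistic of degree $0$. The position $t$ in a word, the value $x_t$ in a permutation, and the degree of $t$ in a graph are rooted statistics of degree $1$.
\end{ex*}

\subsection{Merging}

The next lemma is the merging rule of~\cite{CFL58,ELT20} in the form that we need, together with Kelly's counting argument~\cite{Kel57}.

\begin{lemma}
\label{merge}
Let $f$ and $f'$ be rooted statistics of degrees $a$ and $a'$.
\begin{enumerate}
\item The product $ff'$ is a rooted statistic of degree $a+a'$.
\item The sum $\sum_tf(x,t)$ is a statistic of degree $a+1$.
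\item The sum $\sum_{s,t}A_i(x)_{st}\,f(x,s)f'(x,t)$ is a statistic of degree $a+a'+2$.
\item If $k\le n$, then every statistic of degree $k$ is determined by the $k$-deck.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first three claims, concatenate the tuples of summation. The type of a tuple determines the types of its subtuples.

For the last claim, group the tuples by the set of their entries. This gives
\begin{equation}
\label{expand}
F(x)=\sum_{1\le|z|\le k}c_F(z)\,\#z(x),
\qquad\text{where}\qquad
c_F(z)=\sum_{S\subseteq[|z|]}(-1)^{|z|-|S|}F(z[S])
\end{equation}
by M\"obius inversion. For $|z|=j\le k$, double counting gives
\begin{equation}
\label{kelly}
\tbinom{n-j}{k-j}\,\#z(x)=\sum_{|z'|=k}\#z(z')\,\#z'(x).
\end{equation}
The sums over $z$ and $z'$ run over isomorphism classes.
\end{proof}

\begin{ex*}
For words over $\{\TA,\TB\}$,
$$ \sum_t\#\TA(x_1\cdots x_{t-1})\;\#\TB(x_1\cdots x_{t-1})
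\;=\;\#\mathtt{aba}+\#\mathtt{abb}+\#\mathtt{baa}+\#\mathtt{bab}. $$
\end{ex*}

By~\eqref{kelly}, the $k$-deck determines all the smaller decks. Hence the property of being determined is monotone in $k$.

\subsection{Root Matrices}

\begin{definition}
\label{rootmatrix}
The \emph{root matrix} $V_a(x)$ has a row for each $t\in[n]$, and a column for each isomorphism class of structures $z$ with a marked element and $|z|\le a+1$. Its entry is the number of sets $S\ni t$ such that $x[S]$, with $t$ marked, is isomorphic to $z$.

The structure $x$ is \emph{$a$-generic} if $\rank V_a(x)=n$. It is \emph{$a$-separated} if the rows of $V_a(x)$ are distinct.
\end{definition}

Each column is a rooted statistic of degree $a$. Conversely, grouping tuples by their sets of entries shows that every rooted statistic of degree $a$ is a linear combination of the columns, with coefficients that do not depend on $x$. To prove that $x$ is $a$-generic, it is therefore enough to find any list of rooted statistics of degree $a$ whose matrix of values has rank $n$. The same applies to separation. In particular, all words and permutations are $1$-separated, since the position is a rooted statistic of degree $1$.

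\subsection{Prefix Vectors}
\label{prefix}

For words and permutations we use statistics of the part that precedes the root. A permutation is viewed here as an \emph{injective} word over $[n]$, that is, a word without repeated letters. Fix $a\ge1$.

\begin{definition}
The \emph{prefix vector} $\g(y)$ is defined as follows.
\begin{enumerate}
\item For a word $y$ over $\Sigma$, it lists the counts $\#u(y)$ for $0\le|u|\le a$.
\item For an injective word $y$ over $[n]$, it lists the numbers
$$ F_{\tau,P}(y)\;=\;\sum_{u\sim\tau}P(u_1,\dots,u_j)\;\#u(y) $$
for $0\le j\le a$, $\tau\in S_j$, and monomials $P$ of degree at most $a-j$. The sum runs over the injective words $u\in[n]^j$ whose letters have the relative order $\tau$.
\end{enumerate}
In both cases the coordinate of the empty pattern equals $1$.
\end{definition}

\begin{ex*}
For $\tau=21$ and $P=1$, the number $F_{\tau,P}(y)$ counts the inversions of $y$. For $j=1$ and $P(u_1)=u_1$, it is the sum of the letters of $y$.
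\end{ex*}

\begin{lemma}
\label{prefixrooted}
Let $x$ be a word or a permutation of size $n\ge2a+2$. If the vectors $\g(x_1\cdots x_t)$ for $0\le t<n$ are linearly independent, then $x$ is $a$-generic and is determined by its $(2a+2)$-deck.
\end{lemma}

\begin{proof}
Every coordinate of $\g(x_1\cdots x_{t-1})$ is a rooted statistic of degree $a$ with root $t$. For words this is immediate. For permutations, $F_{\tau,P}$ is a sum over $j$ positions $s_1<\dots<s_j<t$, and each factor of $P$ has the form $x_{s_i}=|\{s:x_s\le x_{s_i}\}|$, which adds one index of summation. The total is at most $j+(a-j)$. Hence $x$ is $a$-generic, and Theorem~\ref{main1} applies with $b=1$.
\end{proof}

\subsection{Signed Counts}
\label{signed}

For a graph $G$ on $[n]$, let $\sigma_e=1$ if the pair $e$ is an edge, and $\sigma_e=-1$ otherwise.

\begin{definition}
For a graph $H$ on $\{0,\dots,a\}$, the \emph{signed count} of $H$ at the root $t$ is
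$$ \chi_H(G,t)\;=\;\sum_{\varphi}\;\prod_{e\in H}\sigma_{\varphi(e)}, $$
where $\varphi$ runs over the injections $\{0,\dots,a\}\to[n]$ with $\varphi(0)=t$.
\end{definition}

This is a rooted statistic of degree $a$, with $N=(n-1)(n-2)\cdots(n-a)$ terms.

\begin{ex*}
If $H$ is a single edge, then $\chi_H(G,t)=2\deg(t)-(n-1)$.
\end{ex*}

We will use patterns that are well connected and far from each other. Put $\kappa=\lfloor\sqrt a\rfloor$. Two graphs on the same vertex set are \emph{close} if some set of at most $\kappa$ vertices contains all the pairs on which they differ.

\begin{definition}
\label{rigid}
A family $\HH$ of graphs on $\{0,\dots,a\}$ is \emph{rigid} if the following hold.
\begin{enumerate}
\item Every $H\in\HH$ has minimum degree greater than $\kappa$, and remains connected when any $\kappa$ or fewer vertices are removed.
\item If $H,H'\in\HH$, and $\psi$ is a permutation of the vertices such that $\psi(H)$ is close to $H'$, then $H=H'$ and $\psi$ is the identity.
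\end{enumerate}
\end{definition}

\begin{lemma}
\label{family}
As $a\to\infty$, there exist rigid families of size $2^{(1/2-o(1))a^2}$.
\end{lemma}

The proof of Lemma~\ref{family} is in Appendix~\ref{pf:family}.

\section{Spectral Reconstruction}

Theorem~\ref{main1} is proved here. Words and permutations follow in \S\ref{ordered}, and graphs in \S\ref{graphs}.

\subsection{Proof of Theorem~\ref{main1}}

Let $f_1,f_2,\dots$ be the rooted statistics in the columns of $V_b$. Their values are integers between $0$ and $n^b$. Since $x$ is $b$-separated, the rooted statistic
$$ \lambda\;=\;\sum_j\,(n^b+1)^j f_j $$
of degree $b$ takes $n$ distinct integer values on $x$. Write $V=V_a(x)$ and $A_i=A_i(x)$, and let $\Lambda$ be the diagonal matrix of the values $\lambda(x,t)$. By Lemma~\ref{merge}, the entries of
\begin{equation}
\label{moments}
V^TV,\qquad V^T\Lambda V,\qquad V^TA_iV
\end{equation}
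are statistics of degrees $2a+1$, $2a+b+1$ and $2a+2$, respectively. All of them are determined by the $k$-deck.

\begin{proof}[Proof of uniqueness]
Let $y$ be a structure of size $n$ with the same $k$-deck, and let $V'$, $\Lambda'$ and $A_i'$ be its matrices. Since $V^TV=V'^TV'$, we have $\|Vc\|=\|V'c\|$ for every vector $c$. The map $V$ is onto $\R^n$, because $x$ is $a$-generic. Hence $Vc\mapsto V'c$ is a well-defined isometry of $\R^n$. In other words,
$$ V'=OV $$
for an orthogonal matrix $O$.

The second identity now reads $V^T(\Lambda-O^T\Lambda'O)V=0$. Since $V$ is onto, $\Lambda=O^T\Lambda'O$. Both $\Lambda$ and $\Lambda'$ are diagonal, and their common spectrum is simple. Therefore $O$ maps coordinate axes to coordinate axes, so it is a signed permutation matrix.

The constant rooted statistic gives a vector $c$ with $Vc=V'c=\one$, the all-ones vector. Hence $O\one=\one$, and $O$ is a permutation matrix. Finally, the third identity gives $A_i=O^TA_i'O$ for every $i$. Thus $x$ and $y$ are isomorphic.
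\end{proof}

\begin{proof}[Proof of the running time]
The number of columns of $V_a$ and $V_b$, the number of structures of size at most $k$, and the number of digits of $\lambda$ are polynomial in $n$ and $T_k$. On a structure of size at most $k$, the root matrices can be computed by listing the $2^k$ subsets. For graphs one also tries up to $k!$ relabelings of each subset, which is polynomial in $T_k$ as well. Therefore \eqref{expand} and~\eqref{kelly} give the matrices~\eqref{moments} and the row vector $\one^TV$ within the stated time.

By Gaussian elimination, find $n$ indices whose principal minor in $V^TV$ is nonzero. The corresponding columns of $V$ form an invertible matrix $V_0$. We know the matrix
$$ \left(V_0^TV_0\right)^{-1}\left(V_0^T\Lambda V_0\right)\;=\;V_0^{-1}\Lambda V_0. $$
Its eigenvalues are distinct integers, so it can be diagonalized exactly in polynomial time. Its eigenvectors $c_1,\dots,c_n$, normalized by $\one^TV_0c_t=1$, are the columns of $V_0^{-1}$ in some order. With this order of the elements,
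$$ (A_i)_{st}\;=\;c_s^T\left(V_0^TA_iV_0\right)c_t. $$
This recovers $x$ up to isomorphism.
\end{proof}

\section{Words and Permutations}
\label{ordered}

By Lemma~\ref{prefixrooted}, we have to show that each prefix vector is unlikely to lie in the span of the earlier ones. We go back $a$ letters and consider all the ways to continue. Their vectors turn out to be linearly independent, so a subspace of small dimension can account for only a few of them.

\subsection{Proof of Theorem~\ref{main2}}

The first lemma holds over any alphabet. It says that the past does not affect the lowest nonvanishing rank of a combination of continuations. For a formal sum $c=\sum_wc_w\,w$ of words, write $\#u(c)=\sum_wc_w\,\#u(w)$.

\begin{lemma}
\label{lowest}
Let $c$ be a nonzero combination of words of length at most $a$. Then $\#u(c)\ne0$ for some word $u$ with $|u|\le a$. If $j$ is the smallest length of such a word, then for every word $y$ and every $u$ of length $j$,
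$$ \sum_wc_w\;\#u(yw)\;=\;\#u(c). $$
\end{lemma}

\begin{proof}
If $u$ is a longest word with $c_u\ne0$, then $\#u(c)=c_u$. This proves the first claim. An occurrence of $u$ in $yw$ splits into a part in $y$ and a part in $w$. Hence
$$ \sum_wc_w\;\#u(yw)\;=\;\sum_{u=u'u''}\#u'(y)\;\#u''(c). $$
If $|u|=j$, then all the terms with $u'$ nonempty vanish by the minimality of $j$.
\end{proof}

It follows that, for every $y\in\Sigma^*$,
\begin{equation}
\label{wordtree}
\text{the vectors } \g(yw),\text{ for } w\in\Sigma^*\text{ with }|w|\le a,\text{ are linearly independent.}
\end{equation}

\begin{lemma}
\label{leaves}
Let $\mathcal T$ be a set of words of length at most $a$ that is closed under taking prefixes. Let $\{e_w\}_{w\in\mathcal T}$ be linearly independent vectors, and let $U$ be a subspace of the ambient space. Then at most $\dim U$ words $w\in\mathcal T$ of length $a$ satisfy
$$ e_w\;\in\;U+\SPAN\left\{e_{w'}:w'\text{ is a proper prefix of }w\right\}. $$
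\end{lemma}

\begin{proof}
For each such $w$, the space $U$ contains a vector that equals $e_w$ plus a combination of vectors $e_{w'}$ with $|w'|<a$. These elements of $U$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Write $\g_t=\g(x_1\cdots x_t)$, and let $\mathcal E_t$ be the event that $\g_t$ lies in the span of $\g_0,\dots,\g_{t-1}$. For $t\le a$ this is impossible, by~\eqref{wordtree} with the empty word as $y$.

Let $a<t<n$, and condition on $y=x_1\cdots x_{t-a}$. This fixes the space
$$ U\;=\;\SPAN\{\g_0,\dots,\g_{t-a-1}\},\qquad \dim U\le t-a. $$
Apply Lemma~\ref{leaves} with $e_w=\g(yw)$. At most $t-a$ values of the block $x_{t-a+1}\cdots x_t$ lead to $\mathcal E_t$, and each has conditional probability at most $\delta$. Therefore
\begin{equation}
\label{union}
\PR\Bigl(\,\bigcup_{t<n}\mathcal E_t\Bigr)\;\le\;\sum_{a<t<n}(t-a)\,\delta\;\le\;\frac{n^2\delta}{2}.
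\end{equation}
Outside this event, Lemma~\ref{prefixrooted} shows that $x$ is determined. For a uniformly random word, take $a=\lfloor k/2\rfloor-1$ and $\delta=q^{-a}$. Then $n^2\delta\to0$ if $k-4\log_qn\to\infty$.

For the lower bound, a deck consists of $q^k$ integers between $0$ and $n^k$. Hence at most $(n+1)^{kq^k}$ words are determined. If $k\le\log_qn-3\log_q\log n$, this number is $\exp(O(n/\log n))=o(q^n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main3}}

The prefix vector of a permutation does not list the individual counts $\#u$, since there are too many of them. It lists their sums against polynomials in the letters. The next lemma shows that this is enough on any fixed set of $a$ letters. For consecutive integers, it is the fact from~\cite{ELT20} that polynomials of degree $a-j$ give all functions on a discrete simplex with $\binom aj$ points.

\begin{lemma}
\label{simplex}
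Let $Z$ be a set of $a$ positive integers, and let $0\le j\le a$. Let $h$ be a nonzero function on the increasing $j$-tuples of elements of $Z$. Then $\sum_{\mathbf z}h(\mathbf z)P(\mathbf z)\ne0$ for some polynomial $P$ of degree at most $a-j$.
\end{lemma}

\begin{proof}
Let $(z_1,\dots,z_j)$ be the lexicographically largest tuple at which $h$ is nonzero. Put $z_0=0$ and
$$ P(\zeta_1,\dots,\zeta_j)\;=\;\prod_{i=1}^{j}\;\prod_{\substack{z\in Z\\ z_{i-1}<z<z_i}}(\zeta_i-z). $$
Each element of $Z\setminus\{z_1,\dots,z_j\}$ appears in at most one factor, so $\deg P\le a-j$. Also $P(z_1,\dots,z_j)\ne0$. If $\mathbf z'$ is a lexicographically smaller increasing tuple, then $z_{i-1}=z'_{i-1}<z'_i<z_i$ at the first index $i$ where the two differ. Hence $P(\mathbf z')=0$, and the sum has exactly one nonzero term.
\end{proof}

\begin{lemma}
\label{permtree}
Let $y$ be an injective word over $[n]$, and let $Z\subseteq[n]$ be a set of $a$ letters that do not occur in $y$. The vectors $\g(yw)$, for all injective words $w$ over $Z$, are linearly independent.
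\end{lemma}

\begin{proof}
Let $c$ be a nonzero combination of such words $w$, and take $j$ from Lemma~\ref{lowest}. Choose a word of length $j$ whose count in $c$ is nonzero, and let $\tau$ be its relative order. By Lemma~\ref{lowest}, for every polynomial $P$,
$$ \sum_wc_w\,F_{\tau,P}(yw)\;=\;\sum_{u\sim\tau}P(u)\;\#u(c). $$
Only words $u$ over $Z$ contribute to the right-hand side. Those with relative order $\tau$ are obtained from the increasing $j$-tuples in $Z$ by one fixed permutation of the coordinates. By Lemma~\ref{simplex}, the sum is nonzero for some $P$ of degree at most $a-j$, and hence for some monomial of such degree. Thus $\sum_wc_w\,\g(yw)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Define $\g_t$ and $\mathcal E_t$ as before. For $t\le a$, the event $\mathcal E_t$ is impossible by Lemma~\ref{permtree}, with $y$ empty and $Z=\{x_1,\dots,x_a\}$.

For $a<t<n$, condition on $y=x_1\cdots x_{t-a}$ and on the set $Z=\{x_{t-a+1},\dots,x_t\}$. The vectors $\g_0,\dots,\g_{t-a-1}$ are then fixed, and the $a!$ orderings of $Z$ are equally likely. By Lemmas~\ref{permtree} and~\ref{leaves}, at most $t-a$ orderings lead to $\mathcal E_t$. Therefore \eqref{union} holds with $\delta=1/a!$, and Lemma~\ref{prefixrooted} gives the first claim. If $k\ge(4+\varepsilon)\log n/\log\log n$, then $a=\lfloor k/2\rfloor-1$ satisfies $a!\ge n^{2+\varepsilon/2-o(1)}$.

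For the lower bound, at most $(n+1)^{k\cdot k!}$ permutations are determined. If $k\le(1-\varepsilon)\log n/\log\log n$, then $k!\le k^k\le n^{1-\varepsilon}$ for large $n$, and this number is $o(n!)$.
\end{proof}

\section{Graphs}
\label{graphs}

Throughout this section $G\sim\mathcal G(n,\frac12)$, so the signs $\sigma_e$ are independent and uniform. We show that the signed counts of a rigid family have nearly the same moments as independent Gaussians. Genericity and separation then follow from the corresponding facts for a Gaussian matrix.

\subsection{Moments of Signed Counts}

Given a rigid family $\HH$ on $\{0,\dots,a\}$, define the $n\times|\HH|$ matrix
$$ \Phi_{tH}\;=\;\chi_H(G,t)\big/\sqrt N. $$
Let $\Gamma$ be a matrix of the same shape with independent standard normal entries. We write $n^{-\omega(1)}$ for an error that is smaller in absolute value than every fixed power of $1/n$, for large $n$.

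\begin{prop}
\label{wick}
Suppose that $a\to\infty$ and $a=O(\sqrt{\log n})$. For every fixed $r$, uniformly over $t_1,\dots,t_r\in[n]$ and $H_1,\dots,H_r\in\HH$, with repetitions allowed,
$$ \Exp\prod_{i=1}^r\Phi_{t_iH_i}\;=\;\Exp\prod_{i=1}^r\Gamma_{t_iH_i}\;+\;n^{-\omega(1)}. $$
\end{prop}

\begin{proof}
Expand the product over tuples of injections $(\varphi_1,\dots,\varphi_r)$ with $\varphi_i(0)=t_i$, and let $C_i=\varphi_i(H_i)$. Call a tuple \emph{even} if every pair of vertices is an edge in an even number of the graphs $C_i$. An even tuple contributes $1$ to the expectation, and any other tuple contributes $0$. So the left-hand side is $N^{-r/2}$ times the number of even tuples.

Call a tuple \emph{paired} if some perfect matching of $[r]$ has $H_i=H_j$ and $\varphi_i=\varphi_j$ for all its pairs $\{i,j\}$. Paired tuples are even. Let $M$ be the number of perfect matchings whose pairs satisfy $(t_i,H_i)=(t_j,H_j)$. By Wick's formula, $M=\Exp\prod_i\Gamma_{t_iH_i}$. Each of these matchings gives $N^{r/2}$ paired tuples. A tuple arises from two matchings only if four of its injections coincide. Hence the number of paired tuples is
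$$ M\,N^{r/2}+O_r\left(N^{r/2-1}\right), $$
and $1/N=n^{-\omega(1)}$. It remains to bound the number of even tuples that are not paired.

In an even tuple, every vertex of $\bigcup_iC_i$ lies in at least two of the graphs, since no $C_i$ has isolated vertices. Let $W$ consist of the roots $t_1,\dots,t_r$ and of all the vertices that lie in at least three of the graphs. We claim that if $|W|\le\kappa$, then the tuple is paired.

Fix $i$, and let $z$ be a vertex of $C_i$ outside $W$. It lies in exactly one other graph $C_j$. By evenness, $C_i$ and $C_j$ have the same edges at $z$. So a neighbor of $z$ in $C_i$ that is outside $W$ also lies in $C_j$, and in no third graph. The graph $C_i-W$ is nonempty and connected, by Definition~\ref{rigid}(1). Therefore $j$ is the same for all $z$, and by symmetry $i\mapsto j$ is a perfect matching. The graphs $C_i$ and $C_j$ have the same vertices outside $W$, and the same edges at these vertices. Since the minimum degree exceeds $\kappa$, each of their vertices in $W$ has a neighbor outside $W$. It follows that $C_i$ and $C_j$ have the same vertex set, and differ only on pairs inside $W$. Thus $\varphi_j^{-1}\varphi_i$ maps $H_i$ to a graph that is close to $H_j$. By Definition~\ref{rigid}(2), $H_i=H_j$ and $\varphi_i=\varphi_j$. This proves the claim.

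Consider now an even tuple with $|W|>\kappa$. Let $\nu$ be the number of vertices of $\bigcup_iC_i$ other than the roots. These vertices are covered at most $ra$ times in total. Each of them is covered at least twice, and more than $\kappa-r$ of them at least three times. Hence
$$ \nu\;\le\;(ra-\kappa+r)/2. $$
To specify such a tuple, choose a set of $\lfloor(ra-\kappa+r)/2\rfloor$ vertices that contains these $\nu$ vertices. Then choose each of the $ra$ values $\varphi_i(1),\dots,\varphi_i(a)$ from this set or from the roots. The number of these tuples is at most
$$ n^{(ra-\kappa+r)/2}\,(ra+r)^{ra}\;=\;N^{r/2}\,n^{-(\kappa-r)/2+o(1)}. $$
Here we used $a=O(\sqrt{\log n})$, which gives $(ra+r)^{ra}=n^{o(1)}$ and $N=(1-o(1))\,n^a$. Since $\kappa\to\infty$, the proposition follows.
\end{proof}

By linearity, Proposition~\ref{wick} has the following consequence. Let $Q$ be a polynomial of bounded degree in the matrix entries, whose coefficients have absolute values summing to $n^{O(1)}$. Then
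\begin{equation}
\label{transfer}
\Exp Q(\Phi)\;=\;\Exp Q(\Gamma)+n^{-\omega(1)}.
\end{equation}

\subsection{Proof of Theorem~\ref{main4}}

Fix $\eta\in(0,1)$, and put
$$ a=\left\lceil\sqrt{(2+3\eta)\log_2n}\,\right\rceil,
\qquad
b=\left\lceil\sqrt{3\eta\log_2n}\,\right\rceil. $$

\begin{lemma}
\label{generic}
The graph $G$ is whp $a$-generic.
\end{lemma}

\begin{proof}
A subfamily of a rigid family is rigid. Hence, for large $n$, Lemma~\ref{family} gives a rigid family on $\{0,\dots,a\}$ of size $m=\lceil n^{1+\eta}\rceil$. Fix an integer $r>1/\eta$, and let
$$ Q(\Phi)\;=\;\tr\left[\left(\tfrac1m\Phi\Phi^T-I\right)^{2r}\right]. $$
This polynomial is nonnegative, and it is at least $1$ if $\rank\Phi<n$. Its degree is $4r$, and the absolute values of its coefficients sum to at most $(2n)^{2r}$.

We use a standard bound on Gaussian matrices~\cite[Theorem~II.13]{DSz01}. For $n\le m$ and $s>0$, with probability at least $1-2e^{-s^2/2}$, all $n$ singular values of $\Gamma$ lie within $\sqrt n+s$ of $\sqrt m$. Integrating over $s$ gives
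$$ \Exp\left\|\tfrac1m\Gamma\Gamma^T-I\right\|^{2r}\;=\;O_r\left((n/m)^r\right) $$
in the operator norm. Hence $\Exp Q(\Gamma)=O_r(n^{1-\eta r})\to0$. By~\eqref{transfer} and Markov's inequality, $\rank\Phi=n$ whp. The columns of $\Phi$ are rooted statistics of degree $a$, so $G$ is whp $a$-generic.
\end{proof}

\begin{lemma}
\label{separated}
The graph $G$ is whp $b$-separated.
\end{lemma}

\begin{proof}
This time take a rigid family $\HH$ on $\{0,\dots,b\}$ of size $m=\lceil n^{\eta}\rceil$, and the corresponding matrix $\Phi$. Fix an integer $r>2/\eta$. For distinct vertices $s$ and $t$, let
$$ Q(\Phi)\;=\;\Bigl(\frac1m\sum_{H\in\HH}\left[(\Phi_{sH}-\Phi_{tH})^2-2\right]\Bigr)^{2r}. $$
If rows $s$ and $t$ of $\Phi$ are equal, then $Q(\Phi)\ge1$. For $\Gamma$, the $m$ summands are independent and identically distributed, with mean zero and finite moments. Hence $\Exp Q(\Gamma)=O_r(m^{-r})$. By~\eqref{transfer}, the two rows are equal with probability $O_r(n^{-\eta r})=o(n^{-2})$. A union bound over $s$ and $t$ completes the proof.
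\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
By Lemmas~\ref{generic} and~\ref{separated} and Theorem~\ref{main1}, the graph $G$ is whp determined by its $k$-deck for every
$$ k\;\ge\;2a+b+1\;=\;\left(2\sqrt{2+3\eta}+\sqrt{3\eta}+o(1)\right)\sqrt{\log_2n}\,. $$
Choosing $\eta$ small in terms of $\varepsilon$ gives the upper bound.

For the lower bound, by monotonicity we may take $k=\lfloor2\sqrt{\log_2n}\rfloor$. There are at most $2^{\binom k2}\le n^22^{-k/2}$ graphs on $k$ vertices. Hence the number of decks is at most
$$ (n+1)^{k\,n^2\,2^{-k/2}}\;=\;2^{o(n^2)}, $$
since $k\log(n+1)=O(k^3)$. Each deck belongs to at most $n!$ labeled graphs that it determines. Thus only $2^{o(n^2)}$ of the $2^{\binom n2}$ labeled graphs are determined.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{family}}
\label{pf:family}

Let $H$ be a uniformly random graph on $\{0,\dots,a\}$. We first show that the one-element family $\{H\}$ is rigid with probability $1-o(1)$ as $a\to\infty$.

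The number of common neighbors of two given vertices is binomial with parameters $a-1$ and $\frac14$. By Chernoff's bound, with probability $1-o(1)$ every two vertices have more than $\kappa$ common neighbors. This implies Definition~\ref{rigid}(1).

For Definition~\ref{rigid}(2), fix a permutation $\psi$ that moves $\mu\ge2$ vertices, and a set $W$ of $\kappa$ vertices. Suppose that $H$ and $\psi^{-1}(H)$ differ only inside $W$. Then
$$ e\in H\iff\psi(e)\in H\qquad\text{for every pair } e\not\subseteq W. $$
If $z$ is moved by $\psi$ and $z'\notin W\cup\{z,\psi(z)\}$, then $e=\{z,z'\}$ is not contained in $W$, and $\psi(e)\ne e$. This gives at least $\mu(a-\kappa-1)/2$ nontrivial equations between edge indicators. They lie along cycles of $\psi$ acting on pairs. Only a complete cycle contains a redundant equation, and it contains just one, so at least half of the equations are independent. They all hold with probability at most $2^{-\mu(a-\kappa-1)/4}$. A union bound over $\psi$ and $W$ gives
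$$ \sum_{\mu\ge2}(a+1)^{\mu+\kappa}\;2^{-\mu(a-\kappa-1)/4}\;\longrightarrow\;0, $$
since $(a+1)^\kappa=2^{o(a)}$.

Therefore $(1-o(1))\,2^{\binom{a+1}2}$ graphs $H$ form a rigid family on their own. Choose among them greedily, and after each choice discard all the graphs that are close to a relabeling of the chosen one. This relation between graphs is symmetric, so the resulting family is rigid. Each step discards at most
$$ (a+1)!\;(a+1)^{\kappa}\;2^{\kappa^2}\;=\;2^{O(a\log a)} $$
graphs. Hence the family has size $2^{(1/2-o(1))a^2}$. \qed

\end{document}
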